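\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nott}[thm]{Notation}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\gtp}{\mathfrak p}
\newcommand{\spr}{\operatorname{Spec}_r}
\newcommand{\frz}{\partial_{\rm z}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title{A POLYNOMIAL TIME CRITERION\\ FOR BASICNESS IN FIXED DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{\sl Mathematics Subject Classification: \rm 14P10, 14Q20}

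\section*{Introduction.}

We prove that basicness of a semialgebraic set can be decided in polynomial time for any fixed number of variables. Let $X\subset\R^n$ be an algebraic set of dimension $m$, possibly singular, reducible or unbounded, and let $S\subset X$ be semialgebraic. Suppose that both are described by $s$ integer polynomials of degree at most $d$, where $d\ge2$. Let $L$ bound the bit size of the coefficients and the length of the Boolean formula for $S$. We decide whether $S$ is basic open, and whether it is basic closed, in
\begin{equation}\label{bound}
s^{2m+O(1)}\;L^{O(1)}\;d^{\,3^m n^{O(1)}}
\end{equation}
bit operations (Theorem \ref{algo}). In the same time we exhibit a fan obstructing basicness if there is one, and we compute the least number of inequalities describing a basic open set (Theorem \ref{number}).

Acquistapace, Broglia and V\'elez [ABV1, 2.8] characterized basicness on a compact non singular surface by the absence of positive type changing components, in the boundary and in its resolution. They tested this condition on Puiseux expansions, without blowing up. In any dimension, the obstruction to generic basicness appears on a divisor of some birational model [AR]. Basicness and the number of inequalities were shown to be decidable in [ABV2], by desingularization and induction on the dimension. The general estimate in the literature for the cost of desingularization lies in the Grzegorczyk class $\mathcal E^{m+3}$ [BGMW], and we know of no published elementary bound for basicness.

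Our algorithm does not blow up. It rests on a criterion (Theorem \ref{crit}) in which the components of the resolved boundary are replaced by an explicit finite list of arcs, each constructed from $X$ and at most $m$ of the given polynomials. To prove it we move an obstructing arc, one coordinate at a time, until it is monomial in suitable functions, and then we reduce its exponents without changing their parity. The use of discriminants here goes back to Jung, and the use of derivatives to locate roots in a valued field to Cohen [Co]. Resolution of singularities serves only in an existence proof.

The exponent of $s$ in \eqref{bound} is optimal up to a constant factor, unless the Exponential Time Hypothesis fails. The dependence on $d$ is doubly exponential in $m$, and we have not been able to make it singly exponential (Remarks \ref{last}).

\section{Review of basicness and fans}

Fix $f_1,\dots,f_s\in\R[x]=\R[x_1,\dots,x_n]$ of degree at most $d$, with $d\ge2$. Let $X\subset\R^n$ be the zero set of some of them, and assume $m=\dim X\ge1$. Let $S\subset X$ be given by a Boolean combination of sign conditions on the $f_i$.

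\begin{defn}
The set $S$ is \emph{basic open} (resp.\ \emph{basic closed}) if it is the set of points of $X$ where finitely many polynomials are all $>0$ (resp.\ all $\ge0$). If $S$ is open in $X$, then $\frz S$ is the Zariski closure of $\ol S\setminus S$.
\end{defn}

Regular functions in place of polynomials give the same sets. Unlike [ABV1], we keep the singular points of $X$ in the boundary.

We use [BCR] for the real spectrum, and write $\tilde S\subset\tilde X\subset\spr\R[x]$ for the constructible sets attached to $S$ and $X$. Whether $\al\in\tilde S$ depends only on the signs of the $f_i$ at $\al$.

A \emph{fan} of a field is a finite nonempty set of orderings which, viewed as sign characters, is closed under products of three elements. It is an affine space over $\mathbb F_2$, and the sign of any nonzero element of the field is an affine function on it. A \emph{fan of $X$} is a fan of the residue field $\kappa(\gtp)$ of a prime ideal $\gtp\supset I(X)$ of $\R[x]$.

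\begin{thm}\label{fans}
{\rm (Br\"ocker, Scheiderer; see [Br], [Sch], [ABR, Chapters IV--VI])}

{\rm(1)} $S$ is basic closed if and only if it is closed and $\#(F\cap\tilde S)\ne3$ for every $4$-element fan $F$ of $X$.

{\rm(2)} $S$ is basic open if and only if it is open in $X$, $S\cap\frz S=\emptyset$, and the same condition on fans holds.

{\rm(3)} Let $q\ge1$. A basic open set $S$ can be described by $q$ strict inequalities if and only if $\#F\le 2^q\,\#(F\cap\tilde S)$ for every fan $F$ of $X$ which meets $\tilde S$.

{\rm(4)} For every fan of a field there is a valuation ring which is convex for all its orderings, and on whose residue field they induce at most two orderings.
\end{thm}

A valuation ring as in (4) is said to \emph{trivialize} the fan.

\section{Fans and germs}

A \emph{variety} $Z$ is given by a prime ideal $I(Z)\supset I(X)$ of $\R[x]$. We write $\K(Z)$ for its function field. Its dimension and degree are those of its complex zero set. Let $H(Z)$ be the set of those polynomials among $x_1,\dots,x_n,f_1,\dots,f_s$ which are nonzero on $Z$, that is, not in $I(Z)$.

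Let $t=(t_1,\dots,t_r)$, and order $\Q^r$ lexicographically. For a field $k\supset\R$, let $k((t))$ be the field of series $\sum a_bt^b$ with $a_b\in k$ and well ordered support in $\Z^r$. Allowing coefficients in $\ol k$ and exponents in $\Q^r$ gives an algebraically closed field $\Omega_k$. The leading term of a nonzero series $y$ is written $\lc(y)\,t^{v(y)}$, and that of $0$ is $0$. A subscript $t$, as in $k[[t]]_t$, means that $t_1\cdots t_r$ is inverted.

\begin{defn}
A \emph{germ} of rank $r$ on $Z$ is an $\R$-embedding $\ph:\K(Z)\to k((t))$. It is an \emph{arc} if $r=1$. It is \emph{meromorphic} if its image lies in the fraction field of $k[[t]]$.

An ordering $\tau$ of $k$ and a vector $\ep\in\{\pm1\}^r$ define the ordering $\ph(\tau,\ep)$ of $\K(Z)$ in which $h\neq0$ has sign
$$\tau(\lc\ph(h))\;\ep^{v(\ph(h))}.$$

The germ is \emph{finite} if $v(\ph(x_i))\ge0$ for all $i$. Then the constant terms of the $\ph(x_i)$ form a point $\ph_0\in k^n$. The \emph{center} $C(\ph)\subset\R^n$ is the zero set of all real polynomials vanishing at $\ph_0$. The pair $(\ph_0,\tau)$ defines a point $\ph_0(\tau)\in\spr\R[x]$, which is a specialization of each $\ph(\tau,\ep)$.
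\end{defn}

\begin{defn}
Let $\ph$ and $\psi$ be germs on $Z$ of the same rank, with coefficient fields $k$ and $k'$. We say that $\psi$ \emph{covers} $\ph$ if:

(a) for $h\in H(Z)$, the values $v(\psi(h))$ and $v(\ph(h))$ have the same sign and are congruent modulo $2\Z^r$;

(b) for each ordering $\tau$ of $k$ there is an ordering $\tau'$ of $k'$ with $\tau'(\lc\psi(h))=\tau(\lc\ph(h))$ for all $h\in H(Z)$;

(c) each polynomial relation over $\R$ among the $\lc\psi(h)$, $h\in H(Z)$, also holds among the $\lc\ph(h)$.
\end{defn}

Covering is transitive. By (a) and (b), $\psi(\tau',\ep)$ and $\ph(\tau,\ep)$ give the same signs to all the $f_i$. If $\ph$ is finite, so is $\psi$, and the points $\psi_0(\tau')$ and $\ph_0(\tau)$ also give the same signs to the $f_i$. In that case (a) and (c) imply $C(\ph)\subset C(\psi)$.

We need three facts about series.

\begin{lem}\label{subst}
Let finitely many nonzero elements of the fraction field of $k[[t]]$ be given. There is an order preserving automorphism $J$ of $\Z^r$, congruent to the identity modulo $2$ and with $J\N^r\subset\N^r$, such that the substitution $t^b\mapsto t^{Jb}$ sends each of them to a unit of $k[[t]]_t$, and sends those with $v\ge0$ into $k[[t]]$.
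\end{lem}

\begin{proof}
Put $(Jb)_j=\sum_{i\le j}N^{j-i}b_i$, with $N$ positive and even. If $b\ge0$ lexicographically, then $Jb\in\N^r$ for large $N$. The support of a nonzero $y\in k[[t]]$ lies in a finite union of sets $b+\N^r$ with $b\ge v(y)$. So for large $N$ the image of $y$ is $t^{Jv(y)}$ times a unit of $k[[t]]$. Apply this to the numerators and denominators, and take $N$ so large that the nonnegative values of the given elements are sent into $\N^r$.
\end{proof}

This substitution preserves leading coefficients. It turns a meromorphic germ into a meromorphic germ covering it. The next statement is the valuative form of Thom's lemma.

\begin{lem}\label{thom}
Let $M\in\Omega_k[Y]$ have degree $\nu\ge1$.

{\rm(1)} A root $y$ of $M$ is determined by the leading terms of $M^{(j)}(y)$, $1\le j\le\nu$.

{\rm(2)} If these leading terms and the coefficients of $M$ lie in $k((t))$, then $y\in k((t))$.
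\end{lem}

\begin{proof}
Let $y'\ne y$ be another root. Multiply $M(y+(y'-y)\xi)$ by a monomial in $t$ so that the least value of its coefficients is $0$. Its reduction in $\ol k[\xi]$ vanishes at $0$ and $1$, so it has degree $j+1\ge2$. The $j$-th derivative of the reduction has degree one, so it takes different values at $0$ and $1$. Hence $M^{(j)}(y)$ and $M^{(j)}(y')$ have different leading terms. This proves (1).

Let ${\rm Gal}(\ol k/k)$ act on the coefficients of series, and let each character $\rho$ of $\Q^r/\Z^r$ act by $t^b\mapsto\rho(b)t^b$. These automorphisms of $\Omega_k$ commute with taking leading terms, and their common fixed field is $k((t))$. Under the hypothesis of (2) they fix $y$, by (1).
\end{proof}

\begin{lem}\label{abh}
{\rm (Abhyankar; see [SGA1, XIII, \S5])} Let $z$ be one further variable, which may be absent. A finite \'etale algebra of degree $\nu$ over $k[[t,z]]_t$ becomes a product of $\nu$ copies of the base ring after extension to $\ol k[[t_1^{1/e},\dots,t_r^{1/e},z]]_t$, for some $e\ge1$.
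\end{lem}

\begin{nott}
Let $\ell=\dim Z$. A \emph{frame} of $Z$ is a tuple $g=(g_1,\dots,g_\ell)$ of polynomials which gives a transcendence basis of $\K(Z)$ over $\R$. Put $\Pi(g)=\deg Z\cdot\prod_i\deg g_i$. For a polynomial $h$ which is nonzero on $Z$, let $M_h\in\R[U_1,\dots,U_\ell,Y]$ be an irreducible polynomial with $M_h(g,h)=0$ in $\K(Z)$, and put
$$Q_h(U)=M_h(U,0)\cdot{\rm Res}_Y\big(M_h,\partial M_h/\partial Y\big)\ne0.$$
\end{nott}

Give $U_i$ the weight $\deg g_i$ and $Y$ the weight $\deg h$. For nonconstant $h$, the generalized Perron theorem [Je, 3.3] bounds the weighted degree of $M_h$ by $\Pi(g)\deg h$. (If $Z$ has two conjugate complex components, apply it to one of them and multiply the relation by its conjugate.) Therefore
\begin{equation}\label{perron}
[\K(Z):\R(g)]\le\Pi(g),\qquad \text{weighted degree of }Q_h\ \le\ 2\,\Pi(g)^2\deg h .
\end{equation}

\begin{lem}\label{etale}
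Let $H\supset H(Z)$ be a finite set of polynomials which are nonzero on $Z$. Put
$$B_0=\R[g]\big[Q_h(g)^{-1}:h\in H\big],\qquad B=B_0[H]\subset\K(Z).$$
Then $B$ is finite \'etale over $B_0$, its fraction field is $\K(Z)$, and every $h\in H$ is a unit of $B$.
\end{lem}

\begin{proof}
The leading coefficient, the discriminant and the constant term of $M_h(g,Y)$ are units of $B_0$. So $B_0[Y]/(M_h)$ is finite \'etale, and $Y$ is a unit in it. Since $B_0$ is normal, the tensor product of these algebras is a finite product of domains, each finite \'etale over $B_0$. Its quotient $B$ is a domain containing $B_0$, so it is one of the factors. Finally, $B$ contains all the $x_i$.
\end{proof}

\begin{defn}
For each variety $Z$ fix a frame $g^Z$ consisting of coordinate functions. The \emph{strata} form the smallest family of varieties which contains the irreducible components of $X$ and, together with $Z$, the varieties of all minimal primes over $I(Z)+(Q_h(g^Z))$, for $h\in H(Z)$.
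\end{defn}

The normal crossing argument in the next proof is the one used in [AAB, \S3].

\begin{prop}\label{start}
Let $F$ be a fan of $X$, trivialized by $V$. There are a meromorphic germ $\ph$ of rank $m$ on a stratum, orderings $\tau_1,\tau_2$ of its coefficient field, and an affine map
$$F\to\{1,2\}\times\{\pm1\}^m,\qquad \al\mapsto(j(\al),\ep(\al)),$$
such that $\al$ and $\ph(\tau_{j(\al)},\ep(\al))$ give the same signs to the $f_i$. Moreover:

{\rm(1)} If $V$ contains the image of $\R[x]$, then $\ph$ is finite, and $\ph_0(\tau_{j(\al)})$ is the point of $\spr\R[x]$ given by the ordering which $\al$ induces on the residue field of $V$.

{\rm(2)} If $\#F=4$, there are a meromorphic arc $\ph'$ on the same stratum and orderings $\tau'_1,\tau'_2$ such that the four orderings $\ph'(\tau'_j,\pm1)$ give the $f_i$ the same signs as the four elements of $F$, in some order.
\end{prop}

\begin{proof}
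Let $F$ be a fan of $\kappa(\gtp)$, and let $Z$ be a stratum of least dimension with $I(Z)\subset\gtp$. No $Q_h(g^Z)$, $h\in H(Z)$, lies in $\gtp$. By \ref{etale}, the local ring of $Z$ at $\gtp$ is regular, and the elements of $H(Z)$ are units in it.

A regular system of parameters defines a lexicographic valuation of $\K(Z)$ with residue field $\kappa(\gtp)$. Dividing by a monomial in the parameters and taking the residue gives a homomorphism $\pi:\K(Z)^*\to\kappa(\gtp)^*$. The characters $\al\circ\pi$, $\al\in F$, are orderings. They form a fan isomorphic to $F$, with the same signs on the $f_i$. The composite of the lexicographic valuation with $V$ trivializes this fan, with the same residue field and residual orderings. So we may assume $\gtp=I(Z)$.

By [Hi] there is a smooth projective model of $\K(Z)$ on which all $h\in H(Z)$ are morphisms to $\mathbb P^1$, and the union of their divisors has simple normal crossings. Consider the local ring at the center of $V$ on this model, and let $k$ be its residue field. It has regular parameters $t_1,\dots,t_r$, with $r\le m$, such that each $h\in H(Z)$ is a unit times $t^b$, where $b\in\N^r$ or $-b\in\N^r$. Its completion is $\R$-isomorphic to $k[[t_1,\dots,t_r]]$. Adding $m-r$ unused variables, we get $\ph$.

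Let $\tau_1,\tau_2$ be the restrictions to $k$ of the residual orderings; take $\tau_2=\tau_1$ if there is only one. Let $j(\al)$ be the index of the residual ordering of $\al$, and let $\ep(\al)$ list the signs of the $t_i$ at $\al$, with $+1$ for unused variables. Each of these functions is constant or is read from the sign of one element of $\K(Z)$, so the map is affine. The signs of the $f_i$ agree by the monomial form above. The same form shows that $h\in H(Z)$ has value of the same sign for $V$ and for $\ph$, and that its residue is $\lc\ph(h)$ when this value is zero. This gives (1).

For (2), number $F$ so that $j(\al_1)=j(\al_3)$ and $j(\al_2)=j(\al_4)$. Then $\ep(\al_1)\ep(\al_3)=\ep(\al_2)\ep(\al_4)$. Write the $i$-th entry of this vector as $(-1)^{a_i}$, with $a_i\in\{1,2\}$. Obtain $\ph'$ by substituting $t_i\mapsto z_it^{a_i}$, where $t$ is now a single variable and the $z_i$ are indeterminates over $k$. This substitution is injective on power series. For $l=1,2$, let $\tau_l'$ extend $\tau_{j(\al_l)}$ to $k(z_1,\dots,z_m)$ and give the $z_i$ the signs $\ep(\al_l)$. Then $\ph'(\tau'_l,1)$ matches $\al_l$, and $\ph'(\tau'_l,-1)$ matches $\al_{l+2}$.
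\end{proof}

\section{Basicness and test germs}

Let $\delta$ be the sum of the degrees of the irreducible components of $X$, and put
$$D=(2d\delta)^{3^m}.$$

\begin{defn}\label{adm}
Let $Z$ be a stratum of dimension $\ell$. Start from the frame $g^Z$. For $i=1,\dots,\ell$ in turn, replace the $i$-th entry of the current frame $g$ by one of the polynomials
$$\frac{\partial^jQ_h}{\partial U_i^j}(g),\qquad h\in H(Z),\quad 0\le j<\deg_{U_i}Q_h,$$
where $Q_h$ is taken with respect to $g$. Since this derivative involves $U_i$, the result is again a frame. The frames obtained after all $\ell$ replacements are called \emph{admissible}.
\end{defn}

\begin{lem}\label{count}
Every frame $g$ occurring in \ref{adm} satisfies $2d\,\Pi(g)\le D$. There are at most $\delta\,(2(s+n)D)^m$ pairs formed by a stratum and an admissible frame.
\end{lem}

\begin{proof}
Such a pair is reached from a component of $X$ in at most $m$ steps. Each step is a passage to a stratum of dimension one less, or a replacement. By \eqref{perron}, together with B\'ezout's inequality in the first case, a step changes $\Pi$ to at most $2d\Pi^3$. So it changes $2d\Pi$ to at most $(2d\Pi)^3$. For each $h$ and each kind of step there are at most $D$ choices.
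\end{proof}

\begin{defn}
Let $g$ be an admissible frame of a stratum $Z$, and let $1\le r\le m$. Let $w_1,\dots,w_\ell\in\Z^r$ have entries of absolute value at most $D^{3m}$. Put $k_0=\R(c_1,\dots,c_\ell)$, where the $c_i$ are indeterminates. A \emph{test germ} with these data is a germ $\psi:\K(Z)\to k((t))$ such that
$$\psi(g_i)=c_i\,t^{w_i}\qquad(1\le i\le\ell),$$
where $k\subset\ol{k_0}$ is generated over $k_0$ by the coefficients of the series in the image. For $r=1$ we call it a \emph{test arc}.
\end{defn}

There are $[\K(Z):\R(g)]\le D$ embeddings of $\K(Z)$ in $\Omega_{k_0}$ with these values on $g$, and ${\rm Gal}(\ol{k_0}/k_0)$ permutes them. So $k$ is finite over $k_0$, and there are at most $(s+n)^mD^{O(m^3)}$ test germs in all. They depend on $X$ and the $f_i$, but not on the formula for $S$.

The next two propositions show that test germs cover all meromorphic germs.

\begin{prop}\label{move}
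Every meromorphic germ on a stratum $Z$ is covered by a meromorphic germ $\ph$ such that, for some admissible frame $g$, the elements $\lc\ph(g_1),\dots,\lc\ph(g_\ell)$ are algebraically independent over $\R$.
\end{prop}

\begin{proof}
Suppose that after $i-1$ replacements we have a frame $g$ and a meromorphic germ $\ph$, covering the given one, with $\lc\ph(g_1),\dots,\lc\ph(g_{i-1})$ algebraically independent. We make the $i$-th replacement.

For $h\in H(Z)$ and $0\le j\le\deg_{U_i}Q_h$, put $q_{h,j}=(\partial^jQ_h/\partial U_i^j)(g)$. These are nonzero elements of $\K(Z)$. Define
$$\rho=\max\big\{v(\ph(q_{h,j}))-v(\ph(q_{h,j+1})):\ h\in H(Z),\ 0\le j<\deg_{U_i}Q_h\big\}\in\Z^r .$$
The set is not empty: $g_i$ is still a coordinate, so $g_i\in H(Z)$, and $Q_{g_i}$ is a constant multiple of $U_i$. All the ratios
\begin{equation}\label{ratio}
t^\rho\,\ph(q_{h,j+1})/\ph(q_{h,j})
\end{equation}
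have value $\ge0$, and one of them, say for $(h^*,j^*)$, has value $0$. By \ref{subst} we may assume that these ratios lie in $k[[t]]$, and that all $\ph(g_l)$, $\ph(h)$ and $\ph(q_{h,j})$ are units of $k[[t]]_t$. Take $B_0\subset B$ as in \ref{etale}, with $H=H(Z)$. Then $\ph(B)\subset k[[t]]_t$.

Put $A=k[[t,z]]_t$, and define $\ph':\R[g]\to A$ by
$$\ph'(g_i)=\ph(g_i)+t^\rho z,\qquad \ph'(g_l)=\ph(g_l)\quad(l\ne i).$$
Taylor's formula gives
\begin{equation}\label{taylor}
\ph'(q_{h,j})=\ph(q_{h,j})\Big(1+\sum_{a\ge1}\frac{t^{a\rho}\,\ph(q_{h,j+a})}{\ph(q_{h,j})}\,\frac{z^a}{a!}\Big).
\end{equation}
The sum is finite. The coefficients of $z^a/a!$ are products of ratios \eqref{ratio}, so they lie in $k[[t]]$. Taking $j=0$, we see that $\ph'(Q_h(g))$ is a unit of $A$. Thus $\ph'$ extends to $B_0$.

We extend it to $B$. By \ref{abh}, $A\otimes_{B_0}B$ splits over some $A'=\ol k[[t^{1/e},z]]_t$. Both $A'$ and $A'/zA'$ are domains. So reduction modulo $z$ is a bijection from the extensions $B\to A'$ of $\ph'|_{B_0}$ to the extensions $B\to A'/zA'$ of $\ph|_{B_0}$. Let $\ph'$ be the unique extension which reduces to $\ph$. By uniqueness it is fixed by ${\rm Gal}(\ol k/k)$, and by the automorphisms multiplying the $t_l^{1/e}$ by $e$-th roots of unity. Hence $\ph'(B)\subset A$. It is injective because $\ph$ is. So it defines a meromorphic germ with coefficient field $k'=k((z))$.

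For $h\in H(Z)$, the element $\ph'(h)$ is a unit of $A$. It is therefore a monomial in $t$ times a unit of the factorial ring $k[[t,z]]$. Setting $z=0$, we find that $v(\ph'(h))=v(\ph(h))$, and that $\lc\ph'(h)$ is a series in $k[[z]]$ with constant term $\lc\ph(h)$. Each ordering of $k$ extends to $k'$ by taking the sign of the lowest coefficient. It follows that $\ph'$ covers $\ph$.

Finally, \eqref{taylor} shows that $\lc\ph'(q_{h^*,j^*})$ is a polynomial in $z$ with nonzero linear term. So it is transcendental over $k$. The leading coefficients of $g_1,\dots,g_{i-1}$ have not changed, and lie in $k$. Replacing $g_i$ by $q_{h^*,j^*}$ completes the step.
\end{proof}

\begin{prop}\label{reduce}
Every meromorphic germ of rank $r\le m$ on a stratum $Z$ is covered by a test germ of rank $r$.
\end{prop}

\begin{proof}
The case $\ell=\dim Z=0$ is trivial. Otherwise take $\ph$ and $g$ from \ref{move}. By \ref{subst} we may assume $\ph(g_i)=c_it^{w_i}$, where the $c_i$ are units of $k[[t]]$ with algebraically independent residues. Then $\R(c_1,\dots,c_\ell)$ is a subfield of $k[[t]]$. In characteristic zero it is contained in a coefficient field. Expanding all series over that field, identified with $k$ by the residue map, does not change leading terms. So we may assume $c_i\in k$. It remains to make the $w_i$ small.

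Let $\nu=[\K(Z):\R(g)]$. Choose a polynomial $\theta$ of degree at most one which gives a nonzero primitive element, and put
\begin{equation}\label{theta}
\theta_j=\frac{\partial^jM_\theta}{\partial Y^j}(g,\theta)\qquad(1\le j\le\nu).
\end{equation}
These polynomials are nonzero on $Z$ and have degree at most $\Pi(g)$. Let $H$ consist of $H(Z)$, the $\theta_j$, and those $1+h$, $h\in H(Z)$, which are nonzero on $Z$. Take $B_0\subset B$ as in \ref{etale}. By \eqref{perron} and \ref{count}, $\deg Q_h\le D^3$ for all $h\in H$.

\smallskip
\emph{Choice of a cone.} The hyperplanes $a^\perp$, for nonzero $a\in\Z^\ell$ with $|a|_\infty\le D^3$, cut $\R^\ell$ into pointed closed cones. By Cramer's rule, their edges are spanned by integer vectors of sup norm at most $(\ell-1)!\,D^{3(\ell-1)}$. For $\eta>0$, let $w(\eta)\in\R^\ell$ have $i$-th entry $\sum_{l=1}^rw_{il}\eta^l$. By Carath\'eodory's theorem and finiteness, along some sequence $\eta\to0$ the vector $w(\eta)$ is a strictly positive combination of fixed linearly independent edge vectors $\omega_1,\dots,\omega_p$ of one cone. (We allow $p=0$.) Comparing powers of $\eta$, we get
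$$w_i=\sum_{j=1}^p\omega_{ji}\,\mu_j,\qquad\text{with }\mu_j\in\Q^r\text{ lexicographically positive.}$$

For each $h\in H$, one exponent $a$ of $Q_h$ minimizes $a\cdot\omega$ for all $\omega$ in this cone. So the substitution $U_i\mapsto c_i\prod_jT_j^{\omega_{ji}}$ turns $Q_h$ into a Laurent monomial in $T=(T_1,\dots,T_p)$ times a polynomial in $T$, whose constant term is a nonempty sum of terms of $Q_h(c)$. This sum is not zero, because the $c_i$ are algebraically independent. We obtain a homomorphism $B_0\to k[[T]]_T$.

\smallskip
\emph{Factorization of $\ph$.} By \ref{abh}, this homomorphism has $\nu$ extensions $\chi:B\to\ol k[[T^{1/e}]]_T$, which split the algebra. Any tuple $\mu'$ of $p$ positive elements of $\Q^r$ defines a homomorphism
$$\iota_{\mu'}:\ol k[[T^{1/e}]]_T\to\Omega_k,\qquad T^b\mapsto t^{b\cdot\mu'},\qquad b\cdot\mu'=\sum_j b_j\mu_j'.$$
Since the algebra is split, the maps $\iota_\mu\chi$ are all the extensions of $\ph|_{B_0}$ with values in $\Omega_k$. Fix $\chi$ with $\ph=\iota_\mu\chi$.

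The group which multiplies the $T_j^{1/e}$ by $e$-th roots of unity permutes the $\nu$ extensions. The stabilizer of $\chi$ has index $e_0\le\nu$, so it contains all $e_0$-th powers. Hence all exponents occurring in $\chi(B)$ lie in $e_0^{-1}\Z^p$, and we may assume $e\le\nu$.

For $h\in H$, the series $\chi(h)$ is a unit, so it equals $a_hT^{b_h}$ times a power series with constant term $1$. For every positive tuple $\mu'$, the leading term of $\iota_{\mu'}\chi(h)$ is then $a_ht^{b_h\cdot\mu'}$. In particular
$$a_h=\lc\ph(h)\in k,\qquad b_h\cdot\mu=v(\ph(h))\in\Z^r.$$
If $h\in H(Z)$, then $b_h$ has no two entries of opposite signs, since otherwise $1+\chi(h)$ would be neither zero nor a unit. So for these $h$ the sign of $b_h\cdot\mu'$ does not depend on $\mu'$.

\smallskip
\emph{Reduction of the exponents.} Let $\mu'_j\in(0,2e]^r$ be congruent to $\mu_j$ modulo $2e\Z^r$, and put $\psi=\iota_{\mu'}\chi$. Since $b_h\in e^{-1}\Z^p$, we have
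\begin{equation}\label{cong}
\lc\psi(h)=\lc\ph(h),\qquad v(\psi(h))-v(\ph(h))\in2\Z^r\qquad(h\in H).
\end{equation}
Also $\psi(g_i)=c_it^{w'_i}$, where $w_i'=\sum_j\omega_{ji}\mu'_j$ lies in $\Z^r$ and
$$|w_i'|_\infty\le2\nu\,\ell!\,D^{3(\ell-1)}\le D^{3m}.$$
The map $\psi$ is injective on $B_0$, by the independence of the $c_i$. So it is injective on the domain $B$, which is integral over $B_0$, and it extends to $\K(Z)$.

By \eqref{cong}, the leading terms of the $\psi(\theta_j)$ lie in $k((t))$. Lemma \ref{thom}(2) gives $\psi(\theta)\in k((t))$, and so $\psi(\K(Z))\subset k((t))$. The image also lies in the algebraically closed subfield $\Omega_{k_0}$, where $k_0=\R(c)$. After replacing $k$ by the subfield generated by the coefficients, $\psi$ is a test germ. It covers $\ph$ by \eqref{cong} and the observation on signs.
\end{proof}

For a germ $\psi$ of rank $r$ and an ordering $\tau$ of its coefficient field, put
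$$N_S(\psi,\tau)=\#\{\ep\in\{\pm1\}^r:\ \psi(\tau,\ep)\in\tilde S\}.$$
For an arc this counts the half-branches which lie in $S$. In analogy with [ABV1], we call an arc \emph{type changing} for $S$ if $N_S(\psi,\cdot)$ takes both the values $1$ and $2$.

\begin{thm}\label{crit}
Let $S$ be closed (resp.\ open in $X$, with $S\cap\frz S=\emptyset$). Then $S$ is basic closed (resp.\ basic open) if and only if no test arc is type changing for $S$.
\end{thm}

\begin{proof}
Suppose that $N_S(\psi,\tau_1)=1$ and $N_S(\psi,\tau_2)=2$. The product of the four orderings $\psi(\tau_j,\pm1)$ is trivial, and exactly three of them lie in $\tilde S$. They are distinct, for if two coincided, so would the other two. So they form a $4$-element fan $F$ of $X$ with $\#(F\cap\tilde S)=3$.

Conversely, such a fan gives a type changing meromorphic arc on a stratum, by \ref{start}(2). By \ref{reduce} it is covered by a test arc, which is then type changing too. Now apply \ref{fans}(1) and (2).
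\end{proof}

\begin{rmks}
(1) A type changing test arc has $w\ne0$. Its valuation is monomial on $\R(g)$, so its residue field has transcendence degree $\dim Z-1$. Thus it is a prime divisor of $\K(Z)$. These divisors play the role of the two kinds of components in [ABV1, 2.8].

(2) The equivalence between fans and type changing test arcs in the proof of \ref{crit} uses no topological hypothesis on $S$.
\end{rmks}

Test germs also detect the topological hypotheses of \ref{crit}.

\begin{prop}\label{closure}
Let $S,S'\subset X$ be given by sign conditions on the $f_i$. The Zariski closure of $\ol S\cap S'$ is the union of the centers $C(\psi)$ of the finite test germs $\psi$ of rank $m$ such that
$$\psi(\tau,\ep)\in\tilde S\quad\text{and}\quad\psi_0(\tau)\in\tilde S'\qquad\text{for some }\tau,\ep.$$
\end{prop}

\begin{proof}
Put $W=\ol S\cap S'$. By [BCR, Chapter 7], $\tilde W$ consists of the points of $\tilde S'$ which are specializations of points of $\tilde S$. The support of each of them contains $I(W)$, and every minimal prime over $I(W)$ is such a support. For $\psi$ as in the statement we have $\psi_0(\tau)\in\tilde W$, so $C(\psi)$ lies in the Zariski closure of $W$.

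Conversely, let $\beta\in\tilde W$, and let $\al\in\tilde S$ specialize to $\beta$. Localize $\R[x]/\operatorname{supp}\al$ at $\operatorname{supp}\beta$, and let $V$ be the $\al$-convex hull of this local ring in its fraction field. Since the maximal ideal is convex, $V$ dominates the local ring, and its residual ordering induces $\beta$. Apply \ref{start}(1) to $F=\{\al\}$, and then \ref{reduce}. We get a test germ as in the statement whose center contains the zero set of $\operatorname{supp}\beta$.
\end{proof}

\section{The algorithms}

Assume now that $f_i\in\Z[x]$, and that $L\ge2$ bounds the bit size of the coefficients and the length of the formula for $S$. The set $X$ is defined by one sum of squares. By [RV], $\delta\le d^{O(n)}$, and the irreducible components of $X$ can be computed in time polynomial in $s$, $L$ and $d^{n^2}$. Write $E$ for any quantity bounded by
$$D^{n^{O(1)}}=d^{\,3^mn^{O(1)}}.$$

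We work with polynomials in $O(n)$ variables, of degree at most $E$, over number fields of degree at most $E$. Call a computation \emph{fast} if, on data of bit size $b$, it takes time $Eb^{O(1)}$ and returns data of bit size at most $Eb$. We use the following known algorithms.

(A) Linear algebra and determinants for matrices of size $E$ with such polynomial entries are fast [BPR, Chapter 8].

(B) Absolute factorization, factorization over a finite extension of $\Q(c_1,\dots,c_\ell)$, and the decomposition of a complex algebraic set into irreducible components, with equations and generic points, are fast [Ch], [Gr]. Pairing conjugates gives factors and components over $\R$.

(C) The sign vectors taken by $s$ such polynomials on a real algebraic set of dimension at most $m$ can be listed, with sample points, in time $s^{m+O(1)}Eb^{O(1)}$ [BPR, Chapter 13].

\begin{lem}\label{compute}
Let $Z$, $g$ and $w$ be given. Listing the test germs with these data, up to conjugation over $k_0$, is fast. The coefficient field of each is obtained in the form $k=k_0[y]/(P)$, with $P\in\R[c,y]$ irreducible. For each germ $\psi$ and each $h\in H(Z)$, computing $v(\psi(h))$ and $\lc\psi(h)\in k$ is fast.
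\end{lem}

\begin{proof}
Let $\Psi$ be the set of the $\nu$ embeddings $\K(Z)\to\Omega_{k_0}$ with $g_i\mapsto c_it^{w_i}$. For polynomials $h_1,\dots,h_q$ and exponents $\gamma_1,\dots,\gamma_q\in\Z^r$, consider
$$\prod_{\psi\in\Psi}\Big(Y-\sum_{j=1}^q\Lambda^jt^{-\gamma_j}\psi(h_j)\Big)\in k_0(t)[Y,\Lambda].$$
It is the characteristic polynomial of $\sum_j\Lambda^jt^{-\gamma_j}A_j$, where $A_j$ is the matrix of multiplication by $h_j$ on $\K(Z)$ over $\R(g)$, evaluated at $g_i=c_it^{w_i}$. So (A) computes it.

Its leading coefficient as a series in $t$ is the product of those of its factors. The leading coefficient of a factor involves $Y$ exactly when $v(\psi(h_j))\ge\gamma_j$ for all $j$. Making the product monic in $Y$, we obtain
\begin{equation}\label{norm}
\prod_{\psi:\ v(\psi(h_j))\ge\gamma_j\ \forall j}\Big(Y-\sum_j\Lambda^ja_j(\psi)\Big),
\end{equation}
where $a_j(\psi)$ is the coefficient of $t^{\gamma_j}$ in $\psi(h_j)$. Factor \eqref{norm} over $k_0$. In each irreducible factor, give $\Lambda$ an integer value which keeps it square free. This presents the field generated by one tuple $(a_j(\psi))_j$, and factoring over that field gives the tuple. The tuples with no zero entry come exactly from those $\psi$ with $v(\psi(h_j))=\gamma_j$ for all $j$.

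The Newton polygon of $M_h(ct^w,Y)$ gives at most $\nu$ possible values for $v(\psi(h))$. Take the $\theta_j$ of \eqref{theta}. For $q=1,\dots,\nu$ in turn, we find all the tuples $(v(\psi(\theta_1)),\dots,v(\psi(\theta_q)))$, $\psi\in\Psi$, with entries in $\Z^r$. There are at most $\nu$ of them for each $q$, so at most $\nu^2$ candidates need to be tested for the next $q$. Each test starts again from the original data, so sizes do not accumulate.

At the end we know the leading terms of all the $\psi(\theta_j)$, for those $\psi$ for which their exponents are integral. By \ref{thom}, these $\psi$ are precisely the test germs, they are distinguished by these terms, and $k$ is generated over $k_0$ by the $\lc\psi(\theta_j)$.

Given $h$, append it to the list $\theta_1,\dots,\theta_\nu$ and try its possible values. The linear factor of \eqref{norm} over $k$ with the known first $\nu$ coefficients and a nonzero last coefficient gives the leading term of $\psi(h)$.
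\end{proof}

\begin{thm}\label{algo}
There is a deterministic algorithm which decides whether $S$ is basic open, and whether $S$ is basic closed, in
$$s^{2m+O(1)}\;L^{O(1)}\;d^{\,3^mn^{O(1)}}$$
bit operations. If some $4$-element fan of $X$ has exactly three elements in $\tilde S$, the algorithm exhibits such a fan, associated to a prime divisor of a stratum.
\end{thm}

\begin{proof}
\emph{1) The test germs.} We compute the strata and their admissible frames. Each $M_h$ is found by linear algebra, from a generic point of $Z$ and the degree bound, and (B) gives the new strata. Every admissible frame is reached in at most $m$ steps, and all degrees are bounded in advance by \ref{count}. Each step multiplies the degree of the field of definition by at most $D^2$, and the bit size by at most $E$. Different branches are treated over their own number fields. So each frame costs $EL^{O(1)}$, up to a power of $\log s$. Then \ref{compute} lists the at most $s^mE$ test germs, with the leading terms of all the $f_i$ and $x_i$.

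\emph{2) Their signs.} Fix a test germ with field $k=k_0[y]/(P)$. Up to nonzero squares, write the $\lc\psi(f_i)$, $f_i\in H(Z)$, as polynomials $p_i(c,y)$. By the Artin--Lang theorem [BCR, \S7.6], the sign vectors which the $p_i$ take at orderings of $k$ are those which they take at real points with
$$P=0,\qquad\partial P/\partial y\ne0,\qquad p_i\ne0\ \text{ for all }i.$$
We list them by (C). Together with the values $v(\psi(f_i))$, they give the signs of the $f_i$ at every $\psi(\tau,\ep)$ and, for finite $\psi$, at every $\psi_0(\tau)$. Evaluating the formula for $S$ gives all the numbers $N_S(\psi,\tau)$.

\emph{3) The topological conditions.} Apply \ref{closure} to $(S,X\setminus S)$ and to $(X\setminus S,S)$. This decides whether $S$ is closed and whether it is open in $X$. In the open case it expresses $\frz S$ as a union of centers $C(\psi)$.

The variety with generic point $\psi_0$ is the closure of the image of $\{P=0\}$ under a known rational map. By B\'ezout's inequality it has degree at most $E$. So it is cut out by the polynomials of degree at most $E$ which vanish at $\psi_0$, and (A) finds these. Since $C(\psi)\subset X$, (C) decides whether $C(\psi)$ meets $S$.

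\emph{4) The decision.} The conditions checked in step 3 are necessary, by \ref{fans}. When they hold, \ref{crit} and step 2 give the answer. If a test arc $\psi$ is type changing, we output it with two sample points of $\{P=0\}$ giving the counts $1$ and $2$. For any orderings $\tau_1,\tau_2$ of $k$ centered at these points, the $\psi(\tau_j,\pm1)$ form the required fan.

There are at most $s^mE$ test germs, and each costs $s^{m+O(1)}EL^{O(1)}$. This gives the bound.
\end{proof}

\section{Principal sets and the number of inequalities}

For a basic open set $S$, let $q(S)$ be the least $q\ge1$ such that $S$ is described in $X$ by $q$ strict inequalities. Thus $S$ is \emph{principal open} when $q(S)=1$. A set is \emph{principal closed} when its complement in $X$ is principal open.

\begin{thm}\label{number}
Let $S$ be basic open. Then $q(S)$ is the least integer $q\ge1$ such that
$$N_S(\psi,\tau_1)+N_S(\psi,\tau_2)\quad\text{is zero or at least }2^{m+1-q},$$
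for every test germ $\psi$ of rank $m$ and all orderings $\tau_1,\tau_2$, equal or not, of its coefficient field. For integer data, $q(S)$ can be computed within the bound \eqref{bound}. In particular, one can decide within this bound whether a set is principal open or principal closed.
\end{thm}

\begin{proof}
Given $\psi,\tau_1,\tau_2$, consider the $\mathbb F_2$-affine space $G=\{1,2\}\times\{\pm1\}^m$. Let $G_S$ be the set of pairs $(j,\ep)$ with $\psi(\tau_j,\ep)\in\tilde S$. Its cardinality is the sum in the statement. The sign of a polynomial which is nonzero on the stratum is an affine function on $G$. So $G_S$ is empty or is an affine subspace of codimension at most $q(S)$. Hence $q(S)$ has the stated property.

Conversely, let $q$ have this property, and let $F$ be a fan of $X$. By \ref{start} and \ref{reduce}, there are $\psi,\tau_1,\tau_2$ and an affine map $F\to G$ under which $F\cap\tilde S$ is the inverse image of $G_S$. So $F\cap\tilde S$ is empty or has codimension at most $q$ in $F$. By \ref{fans}(3), $q(S)\le q$.

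All the numbers $N_S(\psi,\tau)$ were computed in step 2 of the proof of \ref{algo}.
\end{proof}

\begin{rmks}\label{last}
(1) Under the Exponential Time Hypothesis, no algorithm decides basicness in $\R^m$ in time $C(m)(sL)^{o(m)}$, with $C$ computable, even for linear polynomials. Given a graph on $\{1,\dots,N\}$, let $T\subset\R^{m-2}$ be the set of $(m-2)$-tuples of pairwise adjacent vertices. It is described by a formula of polynomial length in the equations $x_i=a$, $1\le a\le N$. The closed set
$$T\times\{(u_1,u_2)\in\R^2:\ u_1\ge0\text{ or }u_2\ge0\}$$
is basic exactly when $T$ is empty, because the second factor is not basic. So such an algorithm would detect cliques of size $m-2$ in time $C'(m)N^{o(m)}$, which the hypothesis excludes [CHKX].

(2) The factor $3^m$ in \eqref{bound} comes only from the successive polynomials $Q_h$, through Lemma \ref{count}. We do not know whether basicness can be decided in time $(sd)^{n^{O(1)}}L^{O(1)}$ in general. Theorem \ref{algo} gives such a bound when $\dim X=O(\log n)$, and in particular for surfaces in any $\R^n$.
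\end{rmks}

\end{document}
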